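\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\Inst}{Instrl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
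\numberwithin{equation}{section}

\begin{document}

\title[Inner ideals and gradings]{Inner ideals and gradings: a short route to\\ Moufang sets, triangles and hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Medts and Meulewaeter showed that, for three families of structurable algebras, the inner ideals of the Tits--Kantor--Koecher Lie algebra form a Moufang set, the dual double of a Moufang triangle, or a Moufang hexagon. We give a short elementary proof, which includes the root groups and their commutator relations. Inner ideals are classified by conjugating one element of their normalizer to the grading element. Triangles and hexagons are then obtained together, from transitivity on paths of length seven.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Moufang sets} and \emph{Moufang polygons} are the Moufang buildings of rank one and two. Many of them belong to an isotropic simple Lie algebra $\LL$, and one would like to see their points and lines inside $\LL$. The natural candidates are the \emph{inner ideals}, the subspaces $I$ with $[I,[I,\LL]]\le I$, which were studied by John Faulkner \cite{Fau73} and Georgia Benkart \cite{Ben77}.

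Tom De Medts and Jeroen Meulewaeter \cite{DMM20} carried this out for the Tits--Kantor--Koecher Lie algebras $K(\A)$ of three kinds of structurable algebras $\A$. The purpose of this paper is to give a simpler proof of their result.

\begin{maintheorem}
Let $\A$ be a structurable algebra, and let $\G$ be the set of inner ideals of $K(\A)$ other than $0$ and $K(\A)$, ordered by inclusion.
\begin{enumerate}
\item For a structurable division algebra $\A$, the set $\G$ is a Moufang set, isomorphic to $\mathbb M(\A)$ (Theorem~\ref{th:set}).
\item For $\A=D\oplus D$ with the exchange involution, where $D$ is an alternative division algebra, $\G$ is the dual double of the Moufang triangle over $D$ (Theorem~\ref{th:triangle}).
\item For $\A=M(J,1)$, where $J$ is a cubic Jordan division algebra, $\G$ is the Moufang hexagon over $J$ (Theorem~\ref{th:hexagon}).
\end{enumerate}
\end{maintheorem}

As in \cite{DMM20}, the root groups are found explicitly in all three cases.

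Two observations do most of the work. The first is that $[I,\LL]$ normalizes an inner ideal $I$. If some $x\in I$ has a non-zero component of top degree, then a suitable bracket $[x,f]$ equals the grading element plus terms of negative degree. One exponential removes those terms, and it turns $I$ into a \emph{graded} inner ideal (Lemma~\ref{le:key}). The lower components of $x$ never have to be computed.

The second is that the polygon axioms follow from local information. In cases (ii) and (iii), $K(\A)$ is graded by the root system $G_2$, with zero short root spaces in case (ii). The twelve roots give a $12$-cycle of inner ideals. Once the neighbors of these are known, any path of length at most $7$ can be moved onto the cycle (Lemma~\ref{le:paths}), and there one reads off the diameter, the girth and the Moufang condition.

\medskip

The proof in \cite{DMM20} draws on several substantial results. It uses Stavrova's theorem \cite{Sta} that the relevant exponentials are automorphisms, which in characteristic~$5$ rests on the classification of simple modular Lie algebras. It uses results of Zel'manov \cite{Zel80} and Benkart \cite{Ben77} to see that proper inner ideals are abelian, and the rank one groups of Boelaert, De Medts and Stavrova \cite{BDMS} to verify the Moufang set axioms. For hexagons it uses the root filtration spaces of Cohen and Ivanyos \cite{CI06,CI07} and Garibaldi's description of singular elements \cite{Gar01}.

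None of these is needed here. Apart from the construction of the algebras and their basic identities, we quote only two elementary properties of conjugate inverses (Lemma~\ref{le:AH}). We turn to \cite{BDMS,DMW06,TW} only after the geometries have been shown to be Moufang, to identify them and their root groups.

Hexagons made of one- and two-dimensional inner ideals go back to Faulkner \cite[Chapter 12]{Fau77}. Arjeh Cohen \cite{Coh} has matched inner ideals with shadows in the building of a simple algebraic group of any rank; see also Cuypers and Meulewaeter \cite{CM21}. Cohen's theorem is far more general than the one above. Its proof passes through extremal geometries, characterizations of root shadow spaces and Galois descent.

The $G_2$-grading itself is well known; recent accounts are \cite{DMM25,DMW26,DMS26}. In the last of these, De Medts and Smet also regard $D\oplus D$ as a matrix algebra without off-diagonal entries. We verify directly the little that we need about this grading.

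\subsection{Organization of the paper}
Section~\ref{se:prelim} fixes notation. Section~\ref{se:red} contains the reduction common to all cases, and Section~\ref{se:sets} proves (i). Section~\ref{se:rank2} treats (ii) and (iii) simultaneously. The resulting polygons are identified in Sections~\ref{se:tri} and~\ref{se:hex}.

\subsection{Acknowledgment}
Several ingredients come from \cite{DMM20}: the plan of moving an inner ideal until it contains the top component, the use of the span of its conjugates for this purpose, the remark that an inner ideal containing the top component is graded, the idea of applying an operator $V$ to $V_{a,\hat a}=\id$, and the parametrization in Theorem~\ref{th:hexagon}. The conjugacy of grading elements under a unipotent group is a classical device; see Bertram and Neeb \cite[Theorem 1.6]{BN04} and Chenal \cite{Che}. Kernels of inner ideals, and inner ideals as ends of gradings, appear in \cite{FGGN}. The induction in Lemma~\ref{le:paths} is the usual one for paths in a Moufang polygon; here it is applied before the graph is known to be a polygon.

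\subsection{Assumptions}
As in \cite{DMM20}, the base field $k$ has characteristic neither $2$ nor $3$, and all algebras have finite dimension over $k$. They need not be central. Maps act on the left, and $[g,h]=g^{-1}h^{-1}gh$ in a group. Passing to the right action $Y\cdot g=g^{-1}Y$ changes neither root groups nor commutator relations.

\section{Preliminaries}\label{se:prelim}

\subsection{Structurable algebras}

For this material, see \cite{All78,All79} or \cite[Chapter 2]{BDMS}.

\begin{definition}
For a unital algebra $\A$ with involution $x\mapsto\bar x$, put
\[ V_{x,y}z=(x\bar y)z+(z\bar y)x-(z\bar x)y,\qquad \psi(x,y)=x\bar y-y\bar x,\qquad L_xz=xz, \]
and $\SS=\{s\in\A\mid\bar s=-s\}$. The algebra is \emph{structurable} if it satisfies the identity $[V_{x,y},V_{z,w}]=V_{V_{x,y}z,w}-V_{z,V_{y,x}w}$. It is a \emph{division algebra} if every $a\ne0$ is \emph{conjugate invertible}, that is, $V_{a,\hat a}=\id$ for some $\hat a\in\A$.
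\end{definition}

\begin{lemma}[{\cite[Sections 6 and 11]{AH81}}]\label{le:AH}
Let $a$ be a conjugate invertible element of a structurable algebra. Then $b\mapsto V_{a,b}a$ is bijective. If $a\in\SS$, then $\hat a\in\SS$ and $L_aL_{\hat a}=-\id$.
\end{lemma}

Let $\Inst(\A)\le\End(\A)$ be the span of the $V_{x,y}$. We work in the graded Lie algebra
\[ \LL=K(\A)=\SS_-\oplus\A_-\oplus\Inst(\A)\oplus\A_+\oplus\SS_+ , \]
whose summands are denoted by $\LL_{-2},\dots,\LL_2$. For $a,b,c\in\A$ and $s,t\in\SS$, we have
\begin{align*}
[a_+,b_-]&=V_{a,b}, & [V_{a,b},c_+]&=(V_{a,b}c)_+, & [s_\pm,a_\mp]&=(sa)_\pm,\\
[a_\pm,b_\pm]&=\psi(a,b)_\pm, & [V_{a,b},c_-]&=-(V_{b,a}c)_-, & [s_+,t_-]&=L_sL_t .
\end{align*}
The algebra $\LL$ is generated by $\LL_1$ and $\LL_{-1}$, since $\psi(s,1)=2s$. Exchanging the subscripts $+$ and $-$ defines an automorphism, so every statement has a \emph{mirror image} with the degrees negated. For instance, $\LL_0$ acts faithfully on $\LL_1$, and hence on $\LL_{-1}$.

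\begin{notation}
Put $\zeta=V_{1,1}=\id\in\LL_0$. It acts on $\LL_i$ as multiplication by $i$. Since $-2,\dots,2$ are distinct in $k$, \emph{a subspace is graded if and only if $\zeta$ normalizes it}. We write $I_i=I\cap\LL_i$ for a subspace $I$. We call $e\in\LL_i$ \emph{invertible} if $[e,f]=\zeta$ for some $f\in\LL_{-i}$. Let $n=2$ if $\SS\ne0$ and $n=1$ otherwise, and put
\[ P=\LL_n,\qquad P^-=\LL_{-n}. \]
\end{notation}

\subsection{Inner ideals and exponentials}

Intersections of inner ideals are inner ideals. By the definition and the Jacobi identity, an inner ideal $I$ satisfies
\begin{equation}\label{eq:inner}
[[I,\LL],I]\le I\qquad\text{and}\qquad[[I,I],\LL]\le I .
\end{equation}

If $\ad_x^5=0$, put $\exp(x)=\sum_{i=0}^4\ad_x^i/i!$. The logarithm series, cut off after degree $4$, recovers $\ad_x$ from $\exp(x)$. So \emph{$\exp(x)$ and $\ad_x$ have the same invariant subspaces}. By the Leibniz rule,
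\begin{equation}\label{eq:defect}
[\exp(x)y,\exp(x)z]-\exp(x)[y,z]=\sum_{i,j\le4,\ i+j\ge5}\frac{[\ad_x^iy,\ad_x^jz]}{i!\,j!}.
\end{equation}

\begin{lemma}\label{le:gradings}
Let $\LL=M_{-m}\oplus\dots\oplus M_m$ be any $\Z$-grading.
\begin{enumerate}
\item $M_m$ is an inner ideal, normalized by all $M_i$ with $i\ge0$.
\item If $x\in M_d$ and $5d>3m$, then $\exp(x)$ is an automorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Count degrees. In (ii), $\ad_x^5=0$, and the terms on the right of \eqref{eq:defect} lie in degrees at least $5d-2m>m$.
\end{proof}

A product of five operators $\ad_x$ with $x\in\LL_{>0}$ vanishes, and up to degree $4$ the Campbell--Hausdorff formula holds over $\Z[\frac16]$. Hence
\begin{equation}\label{eq:CH}
\exp(x)\exp(y)=\exp\bigl(x+y+\tfrac12[x,y]\bigr),\qquad[\exp(x),\exp(y)]=\exp([x,y])
\end{equation}
for $x,y\in\LL_{>0}$. So $E_+=\exp(\LL_{>0})$ and $E_-=\exp(\LL_{<0})$ are groups of linear maps. We put $E=\langle E_+,E_-\rangle$. By Lemma~\ref{le:gradings}, $\exp(P)$ consists of automorphisms.

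\subsection{Moufang polygons}\label{ss:polygons}

An \emph{$m$-path} in a graph is a sequence $(Y_0,\dots,Y_m)$ of successively adjacent vertices with $Y_{i-1}\ne Y_{i+1}$. A \emph{generalized $m$-gon}, identified with its incidence graph, is a connected bipartite graph of diameter $m$ and girth $2m$. It is \emph{thick} if all vertices have at least three neighbors. The \emph{root group} of an $m$-path consists of the automorphisms that fix all neighbors of $Y_1,\dots,Y_{m-1}$. A thick generalized $m$-gon is \emph{Moufang} if every such group is transitive on the neighbors of $Y_0$ other than $Y_1$.

In a thick polygon, a root group acts freely on this set \cite[(3.7)]{TW}, so a transitive subgroup is the whole root group. A Moufang $m$-gon is determined by the root groups of $m$ consecutive $m$-paths in a $2m$-cycle, together with their commutator relations \cite[Chapter 7]{TW}.

The \emph{dual double} of a generalized triangle arises by subdividing each edge of its incidence graph. The new vertices are its points and the old ones are its lines.

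\subsection{Moufang sets}

A \emph{Moufang set} consists of a set $X$ with $|X|\ge3$ and a permutation group $U_x$ for every $x\in X$, subject to two conditions. First, $U_x$ fixes $x$ and is sharply transitive on $X\setminus\{x\}$. Second, $gU_xg^{-1}=U_{gx}$ for all $g\in\langle U_y\mid y\in X\rangle$.

\section{Reduction to inner ideals containing $P$}\label{se:red}

The following conditions are in force in this section. We check them for our algebras in Lemmas~\ref{le:ass1} and~\ref{le:group}.

\begin{assumption}\label{ass}
The groups $E_\pm$ consist of automorphisms, every non-zero element of $P$ is invertible, and $\psi$ is non-degenerate if $n=2$.
\end{assumption}

\begin{lemma}\label{le:P}
Let $0\ne e\in P$. Then $[e,\LL_{i-n}]=\LL_i$ for $i>0$, the map $\ad_e$ is injective on $\LL_{<0}$, and $\ad_e^2\colon P^-\to P$ is bijective. In particular, $P$ is a minimal inner ideal.
\end{lemma}
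\begin{proof}
Let $[e,f]=\zeta$ with $f\in P^-$. Then $[e,[f,v]]=[\zeta,v]$ for $v\in\LL_{>0}$, and $[f,[e,y]]=-[\zeta,y]$ for $y\in\LL_{<0}$. This gives the first two claims. For $v\in P$ we get $\ad_e\ad_f^2v=[\zeta,[f,v]]+[f,nv]=n[f,v]$, so $\ad_e^2\ad_f^2v=n^2v$. As $\dim P^-=\dim P$, the rest follows.
\end{proof}

\begin{lemma}\label{le:key}
If $I$ is an inner ideal and $I\not\le\LL_{<n}$, then $P\le u^{-1}I$ for some $u\in E_-$.
\end{lemma}
\begin{proof}
Take $x\in I$ with $n$-component $e\ne0$, and $f\in P^-$ with $[e,f]=\zeta$. Then $[x,f]=\zeta+y_1+y_2$ with $y_i\in\LL_{-i}$. This equals $u\zeta$ for $u=\exp(y_1+\frac12y_2)$. Since $[x,f]$ normalizes $I$, the element $\zeta$ normalizes $u^{-1}I$. So $u^{-1}I$ is graded, and it contains the $n$-component $e$ of $u^{-1}x$. By Lemma~\ref{le:P} it contains $P$.
\end{proof}

\begin{theorem}\label{th:red}
Let $I\in\G$.
\begin{enumerate}
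\item There is a $g\in E$ with $P\le gI$.
\item If $P\lneq I$, then $n=2$ and $I=I_0\oplus I_1\oplus P$ with $I_1\ne0$. Moreover,
\[ [I_0,\LL_1]\le I_1,\qquad[I,I]\cap P=0,\qquad\ad_a^3\LL_{-1}=0\ \text{ for all }a\in I_1 . \]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The subspace $Q=\sum_{g\in E}gI$ is invariant under $\exp(\LL_{\pm1})$. So it is an ideal, and hence graded. If $Q_0\ne0$, then $Q_1\ne0$. If $n=2$ and $Q_{\pm1}\ne0$, then $Q_{\pm2}\ne0$. Thus $Q$ contains a non-zero element of $P$ or $P^-$, hence $\zeta$, hence $P$. So Lemma~\ref{le:key} applies to some $gI$.

(ii) The space $[I,\LL]$ contains $\zeta$ and $\LL_1$, so $I$ is graded and $[I_0,\LL_1]\le I_1$. If $\zeta$ were in $I$, then both $[I,\LL]$ and $[I,[I,\LL]]$ would contain the generators $\LL_{\pm1}$. Then $I$ would be an ideal containing them, and $I=\LL$. So $\zeta\notin I$. The non-zero elements of $P$ and $P^-$ are invertible, so \eqref{eq:inner} now forces
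\[ [I,I]\cap P=0\qquad\text{and}\qquad[I,\LL]\cap P^-=0 . \]
The second equation gives $[I_{-n},\zeta]=0=[I_{1-n},\LL_{-1}]$, whence $I_{-n}=I_{1-n}=0$. As $I\ne P$, we get $n=2$ and $I=I_0\oplus I_1\oplus P$. Here $I_1\ne0$, because $\LL_0$ is faithful on $\LL_1$. Finally, $\ad_a^3\LL_{-1}\le[I,I]\cap P$ for $a\in I_1$.
\end{proof}

\section{Moufang sets}\label{se:sets}

Let $\A$ be a structurable division algebra; the Jordan case $\SS=0$ is included. By Lemma~\ref{le:AH}, all non-zero elements of the spaces $\LL_i$ with $i\ne0$ are invertible, and $\ad_a^2\colon\LL_{\mp1}\to\LL_{\pm1}$ is bijective for $0\ne a\in\LL_{\pm1}$.

\begin{lemma}\label{le:four}
If $0\ne a\in\LL_{\pm1}$, then $\ad_a^4\LL_{\mp2}=\LL_{\pm2}$.
\end{lemma}
\begin{proof}
Say $a\in\LL_1$, and $[a,f]=\zeta$ with $f\in\LL_{-1}$. For $v\in\LL_2$, put $v_i=\ad_f^iv$. From $[a,v_i]=[\zeta,v_{i-1}]+[f,[a,v_{i-1}]]$ we get $[a,v_i]=c_iv_{i-1}$ with $(c_1,\dots,c_4)=(2,3,3,2)$. So $\ad_a^4v_4=36v$.
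\end{proof}

For central simple $\A$, the next lemma contains \cite[Theorem 4.2.8]{BDMS}.

\begin{lemma}\label{le:ass1}
Assumption~\ref{ass} holds.
\end{lemma}
\begin{proof}
Only $n=2$ needs attention, and then $\psi$ is non-degenerate by Lemma~\ref{le:four}. By \eqref{eq:CH}, it remains to show that $g=\exp(x)$ is an automorphism for $0\ne x\in\LL_1$. The elements $y$ with $g\ad_yg^{-1}=\ad_{gy}$ form a subalgebra $M$, which contains $\LL_{\ge0}$ by \eqref{eq:defect}. Let $[x,f]=\zeta$ with $f\in\LL_{-1}$. Then $\ad_x^2f=-x$ and $\ad_x^3f=0$. So for $y=f$ the right side of \eqref{eq:defect} is
\[ \tfrac1{24}[\zeta,\ad_x^4z]-\tfrac1{12}\ad_x^4z , \]
which is zero because $\ad_x^4z\in\LL_2$. Thus $M$ contains $f$ and $\ad_f^2\LL_1=\LL_{-1}$, and so $M=\LL$.
\end{proof}

\begin{lemma}\label{le:raise}
If $|m|<n$ and $0\ne y\in\LL_m$, then $\ad_y^2\LL_{1-m}\ne0$.
\end{lemma}
\begin{proof}
For $m=\pm1$ this follows from Lemma~\ref{le:four}. For $m=0$, suppose that $y=V$ is an operator on $\A$ with $V^2=0$. Choose $a\in\LL_1$ with $c=[V,a]\ne0$, and $d\in\LL_{-1}$ with $[c,d]=\zeta$. Then $0=[V,\zeta]=[c,[V,d]]$, so $[V,d]=0$. Therefore $W=[a,d]$ satisfies $[V,W]=[c,d]=\id$. This gives $0=V^2W-WV^2=2V$, a contradiction.
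\end{proof}

\begin{proposition}\label{pr:set}
The group $E_-$ fixes $P^-$ and is sharply transitive on $\G\setminus\{P^-\}$.
\end{proposition}
\begin{proof}
Clearly $E_-$ fixes $P^-$. Let $I\in\G$, and let $m$ be minimal with $I\le\LL_{\le m}$. Take $x\in I$ with $m$-component $y\ne0$. For $z\in\LL_{1-m}$, the $(m+1)$-component $\ad_y^2z$ of $\ad_x^2z\in I$ vanishes. So $m=\pm n$ by Lemma~\ref{le:raise}. If $m=-n$, then $I=P^-$ by minimality. If $m=n$, then $P\le u^{-1}I$ for some $u\in E_-$, by Lemma~\ref{le:key}. Equality holds, since the last formula of Theorem~\ref{th:red}(ii) would otherwise contradict Lemma~\ref{le:four}.

If $\exp(v)\in E_-$ fixes $P$, then $[v,P]\le P\cap\LL_{<n}=0$, and $v=0$ by Lemma~\ref{le:P}.
\end{proof}

\begin{theorem}\label{th:set}
The set $\G$ is a Moufang set with root groups $U_P=E_+$ and $U_{uP^-}=uE_-u^{-1}$ for $u\in E_+$. It is isomorphic to the Moufang set $\mathbb M(\A)$ of \cite{BDMS}.
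\end{theorem}
\begin{proof}
For $I\in\G$, put $\Ker I=\{y\in\LL\mid[I,[I,y]]=0\}$. Lemma~\ref{le:P} gives $\Ker P=\LL_{>-n}$ and $[P,\Ker P]=\LL_{>0}$. Every $I\in\G$ is the image of $P$ under an automorphism, so we may define
\[ U_I=\exp\bigl([I,\Ker I]\bigr). \]
Then $U_P=E_+$, $U_{P^-}=E_-$, and $gU_Ig^{-1}=U_{gI}$ for every automorphism $g$. Together with Proposition~\ref{pr:set}, this proves the first claim.

The points of $\mathbb M(\A)$ are the conjugates of $E_\pm$ in $E$, and each of them, acting by conjugation, is its own root group \cite[\S1.1 and \S5.1]{BDMS}. Since $I$ is the only fixed point of $U_I$, the map $I\mapsto U_I$ is an isomorphism onto $\mathbb M(\A)$.
\end{proof}

\begin{remark}
For a Jordan algebra $\A=J$ we obtain the Moufang set $\mathbb M(J)$ of \cite{DMW06}. Label $\exp(a_+)P^-$ by $a$ and $P$ by $\infty$, so that $E_+$ acts by translations. For $a\ne0$, the minimal inner ideals $\exp(a_+)P^-$ and $\exp(2\hat a_-)P$ both contain $\hat a_-+\zeta-\frac12a_+$, so they coincide. Hence the automorphism given by $b_+\mapsto-2b_-$ and $b_-\mapsto-\frac12b_+$ acts as $a\mapsto-\hat a=-a^{-1}$. It exchanges $0$ and $\infty$ and conjugates $E_+$ to $E_-$. These are the defining data of $\mathbb M(J)$.
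\end{remark}

\section{Generalized hexagons, thin and thick}\label{se:rank2}

We now take up parts (ii) and (iii) of the Main Theorem together.

\begin{notation}\label{not:cases}
Let $\A$ be one of the following structurable algebras.
\begin{itemize}[leftmargin=2.5em]
\item[(T)] $\A=D\oplus D$ for an alternative division algebra $D$, with $(a,b)(c,d)=(ac,db)$ and $\overline{(a,b)}=(b,a)$. Recall that $d(d^{-1}z)=z=(zd^{-1})d$ in $D$.
\item[(H)] $\A=M(J,1)=\mat kJJk$ for a cubic Jordan division algebra $J$. The involution exchanges the diagonal entries, and
\[ \begin{pmatrix}\alpha&x\\y&\beta\end{pmatrix}\begin{pmatrix}\alpha'&x'\\y'&\beta'\end{pmatrix}
=\begin{pmatrix}\alpha\alpha'+T(x,y')&\alpha x'+\beta'x+y\times y'\\ \alpha'y+\beta y'+x\times x'&\beta\beta'+T(y,x')\end{pmatrix}. \]
The trace $T$, norm $N$ and adjoint $\sharp$ of $J$ satisfy $x\times x=2x^\sharp$ and $T(x,x^\sharp)=3N(x)$, the form $T(x\times y,z)$ is symmetric, and $N(x)\ne0$ for $x\ne0$; see \cite[\S38]{KMRT}. Here we put $D=k$ and identify $D\oplus D$ with the diagonal.
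\end{itemize}
Let $p=(1,0)$ and $s=(1,-1)$. Put
\[ \A_3=(D,0),\qquad\A_1=\mat00J0,\qquad\A_{-1}=\mat0J00,\qquad\A_{-3}=(0,D), \]
where $\A_{\pm1}=0$ in case (T). The situation is symmetric under $\A_j\leftrightarrow\A_{-j}$, $s\leftrightarrow-s$, provided that $D$ is replaced by its opposite.
\end{notation}

In the two cases we have
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi\bigl((a,b),(c,d)\bigr)&=(ad-cb,\ cb-ad),\\
\psi\bigl(\mat\alpha xy\beta,\mat{\alpha'}{x'}{y'}{\beta'}\bigr)&=\bigl(\alpha\beta'-\alpha'\beta+T(x,y')-T(x',y)\bigr)s .
\end{aligned}
\end{equation}
So $n=2$, the map $\psi$ is non-degenerate, and $\SS=\psi(\A_3,\A_{-3})$.

\subsection{The root grading}

Give $\Z^2$ the quadratic form $3i^2+j^2$. The vectors
\[ \alpha_1=(0,2),\ \ \alpha_2=(1,3),\ \ \alpha_3=(1,1),\ \ \alpha_4=(2,0),\ \ \alpha_5=(1,-1),\ \ \alpha_6=(1,-3) \]
and $\alpha_{r+6}=-\alpha_r$ form a root system $\Phi$ of type $G_2$, listed in cyclic order. Indices are read modulo $12$, and the long roots have even index. Put
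\[ \LL_{\pm2,0}=\SS_\pm,\qquad\LL_{\pm1,j}=(\A_j)_\pm,\qquad\LL_{0,j}=\textstyle\sum_l\,[\LL_{1,l},\LL_{-1,j-l}], \]
and write $R_r=\LL_{\alpha_r}$ and $\xi=V_{s,1}$.

\begin{lemma}\label{le:G2}
We have a $\Z^2$-grading $\LL=\LL_{0,0}\oplus R_1\oplus\dots\oplus R_{12}$. Its component $\LL_{i,j}$ is the joint eigenspace of $(\ad_\zeta,\ad_\xi)$ for the eigenvalues $(i,j)$.
\end{lemma}
\begin{proof}
We have $\xi z=sz+2zs=-V_{1,s}z$. So $\ad_\xi$ acts as $j$ on $(\A_j)_\pm$, and hence on every $\LL_{i,j}$.

Next, $V_{a,b}=0$ for $a\in\A_3$ and $b\in\A_3\oplus\A_1$. In case (T), all three terms of $V_{a,b}z$ vanish. In case (H), $V_{p,p}=L_{p\bar p}=0$, while for $b=\mat00{y'}0$ and $z=\mat\alpha xy\beta$ we have
\[ pb=0\qquad\text{and}\qquad(zb)p=\mat{T(x,y')}0{\beta y'}0=(z\bar p)b . \]
By the mirror image, $V_{b,a}=0$ too. With the symmetry $j\leftrightarrow-j$, this gives $\LL_{0,j}=0$ for $|j|>2$. So the spaces $\LL_{i,j}$ with $(i,j)\in\Phi\cup\{0\}$ span $\LL$.

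For these pairs, $j\equiv i\pmod 2$ and $|j|\le3$. A non-zero even integer of absolute value at most $9$ is non-zero in $k$. So distinct pairs give distinct pairs of eigenvalues, and a non-zero bracket $[\LL_{i,j},\LL_{i',j'}]$ can lie in the eigenspace $\LL_{i+i',j''}$ only if $j''=j+j'$ in $\Z$.
\end{proof}

Each root defines a $\Z$-grading, the \emph{$r$-th grading}, in which $\LL_\delta$ has degree $\langle\delta,\alpha_r^\vee\rangle$. The degrees of the root spaces are as follows.
\[ \begin{array}{c|ccccccc}
&R_r&R_{r\pm1}&R_{r\pm2}&R_{r\pm3}&R_{r\pm4}&R_{r\pm5}&R_{r+6}\\ \hline
r\text{ even}&2&1&1&0&-1&-1&-2\\
r\text{ odd}&2&3&1&0&-1&-3&-2
\end{array} \]
For even $r$, multiplication by the degree is $\ad_{h_r}$, where
\[ h_2=\tfrac12(\zeta+\xi),\qquad h_4=\zeta,\qquad h_6=\tfrac12(\zeta-\xi),\qquad h_{r+6}=-h_r . \]
From now on, $\varepsilon$ stands for $1$ or $-1$. The next lemma expresses that $D$ and $J$ are division algebras.

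\begin{lemma}\label{le:div}
\begin{enumerate}
\item If $r$ is even and $0\ne e\in R_r$, then $[e,f]=h_r$ for some $f\in R_{r+6}$.
\item For such an $e$, the map $\ad_e$ gives bijections $R_{r+4\varepsilon}\to R_{r+2\varepsilon}$ and $R_{r+5\varepsilon}\to R_{r+\varepsilon}$.
\item If $b$ is a non-zero element of $R_3$ or of $R_5$, then $\ad_b^3\LL_{-1}\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $0\ne d\in D$ we have $L_{(d,-d)}L_{(d^{-1},-d^{-1})}=\id=h_4$ and
\[ V_{(d,0),(0,d^{-1})}z=pz+zp-z\bar p=h_2z . \]
This settles $r=4,10$ and $r=2,8$. The cases $r=6,12$ follow by symmetry.

(ii) If $y$ and $v$ have degrees $-1$ and $1$ in the $r$-th grading, then $[f,[e,y]]=-[h_r,y]=y$ and $[e,[f,v]]=[h_r,v]=v$. So $\ad_f$ provides the inverse maps.

(iii) By symmetry, let $b=c_+$ with $c=\mat0x00$. Then $V_{c,p}c=c^2=\mat00{2x^\sharp}0$, and so $\ad_b^3p_-=-\psi(c,c^2)_+=-6N(x)s_+\ne0$.
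\end{proof}

\subsection{The graph of inner ideals}

\begin{definition}
Let $\Gamma$ be the graph on $\G$ in which two inner ideals are adjacent if one properly contains the other. Let $X_r$ be the top component of the $r$-th grading:
\[ X_r=R_r\quad(r\text{ even}),\qquad X_r=R_{r-1}\oplus R_{r+1}\quad(r\text{ odd}). \]
By Lemma~\ref{le:gradings}(i), the $X_r$ form a $12$-cycle $\Sigma$ in $\Gamma$, with $X_4=P$. Put $U_r=\exp(R_r)$ and $G=\langle U_1,\dots,U_{12}\rangle$.
\end{definition}

\begin{lemma}\label{le:group}
\begin{enumerate}
\item $U_r$ is a group of automorphisms fixing $X_{r-3},\dots,X_{r+3}$. Moreover, $E\le G$ and Assumption~\ref{ass} holds.
\item For every even $r$, some $w\in G$ maps $X_4$ to $X_r$ and permutes the $X_l$, and by conjugation the $U_l$, according to one symmetry of $\Phi$. In particular, $X_r$ is a minimal inner ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
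(i) The operators $\ad_x$ with $x\in R_r$ commute, and any product of four of them is zero. So $\exp$ is a homomorphism on $R_r$. Now apply Lemma~\ref{le:gradings}, with $d=2$ and $m\le3$ in its second part. By \eqref{eq:CH}, $E_+=\langle U_2,\dots,U_6\rangle$, and likewise for $E_-$. The rest of Assumption~\ref{ass} follows from \eqref{eq:psi} and Lemma~\ref{le:div}(i).

(ii) For $e\in R_q$ and $f$ as in Lemma~\ref{le:div}(i), the usual element $\exp(e)\exp(-f)\exp(e)$ negates $h_q$ and fixes the kernel of $\alpha_q$ in $k\zeta+k\xi$. By Lemma~\ref{le:G2}, it permutes the root spaces according to the reflection in $\alpha_q$. These reflections generate the Weyl group of the system $A_2$ of long roots, which is transitive on those roots.
\end{proof}

\begin{proposition}\label{pr:local}
\begin{enumerate}
\item Every element of $\G$ is $G$-conjugate to a vertex of $\Sigma$.
\item For all $r$ and $\varepsilon$, the map $y\mapsto\exp(y)X_{r-\varepsilon}$ is a bijection from $R_{r+3\varepsilon}$ onto the set of neighbors of $X_r$ other than $X_{r+\varepsilon}$.
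\end{enumerate}
\end{proposition}
\begin{proof}
The map in (ii) takes values in the stated set, since $U_{r+3\varepsilon}$ fixes $X_r$ and $X_{r+\varepsilon}$.

\emph{Surjectivity for even $r$.} By Lemma~\ref{le:group}(ii) and symmetry, we may take $r=4$ and $\varepsilon=-1$. Let $I$ be a neighbor of $P$. Then $P\lneq I$, so Theorem~\ref{th:red}(ii) applies. We must show that $I=X_3$ or $I\in U_1X_5$.

Write a non-zero $a\in I_1$ as $a_2+a_3+a_5+a_6$ with $a_q\in R_q$, and let $b$ be the last non-zero term. Then $\ad_b^3$ is the part of $\ad_a^3$ of lowest degree in $j$, so it vanishes on $\LL_{-1}$ as well. By Lemma~\ref{le:div}(iii),
\begin{equation}\label{eq:alt}
\text{every }a\in I_1\text{ satisfies }a\in R_2\text{ or }a_6\ne0 .
\end{equation}
Fix $0\ne a\in I_1$. If $a\in R_2$, put $l=2$. Otherwise put $l=6$, and use Lemma~\ref{le:div}(ii) to find $y\in R_1$ with $[y,a_6]=-a_5$. After replacing $I$ and $a$ by their images under $\exp(y)\in U_1$, we have $a_5=0$. It now suffices to prove that $I=R_l\oplus P$.

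Choose $f\in R_{l+6}$ with $[a_l,f]=h_l$. Since $[R_2\oplus R_3,R_{12}]=0$, we have $[a,f]=h_l$ in both cases. So $I$ is normalized by $h_l$ as well as by $\zeta$, and $I_1$ is the sum of its intersections with the root spaces. Those with $R_3$ and $R_5$ are zero by \eqref{eq:alt}. As $a_l\in I$, minimality gives $R_l\le I$. Put $l'=8-l$. By Lemma~\ref{le:div}(ii), non-zero elements of $R_l$ and $R_{l'}$ have a non-zero bracket in $P$. Since $[I,I]\cap P=0$, we conclude that $I_1=R_l$.

Let $V\in I_0$. Then $[V,P]\le[I,I]\cap P=0$ and $[V,\LL_1]\le R_l$. Also $[V,R_{l'}]=0$, because $V$ changes the degree $j$ by at most $2$. Hence
\[ [[V,c],c']=[V,[c,c']]=0\qquad\text{for all }c\in\LL_1,\ c'\in R_{l'} . \]
As $[V,c]\in R_l$, this forces $[V,c]=0$. So $V=0$, and $I=R_l\oplus P$.

Together with Theorem~\ref{th:red}(i), this also proves (i). So every element of $\G$ has dimension $\dim D$ or $2\dim D$. We call it a \emph{point} or a \emph{line} accordingly.

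\emph{Surjectivity for odd $r$.} A neighbor $I\ne X_{r+\varepsilon}$ of the line $X_r$ is a point, and it contains some $e+a$ with $0\ne e\in R_{r-\varepsilon}$ and $a\in R_{r+\varepsilon}$. By Lemma~\ref{le:div}(ii), $a=[y,e]$ for some $y\in R_{r+3\varepsilon}$, and then $\exp(y)e=e+a$. The minimal inner ideals $I$ and $\exp(y)X_{r-\varepsilon}$ share this vector, so they are equal.

\emph{Injectivity.} Suppose that $\exp(y)$ fixes $X_{r-\varepsilon}$, where $y\in R_{r+3\varepsilon}$. As $y$ has degree $-1$ in the $(r-\varepsilon)$-th grading, we get $[y,X_{r-\varepsilon}]=0$. Now $X_{r-\varepsilon}$ contains the long root space $R_{r-\varepsilon}$ if $r$ is odd, and $R_{r-2\varepsilon}$ if $r$ is even. So $y=0$ by Lemma~\ref{le:div}(ii).
\end{proof}

\begin{lemma}\label{le:paths}
For $m\le7$, every $m$-path $(Y_0,\dots,Y_m)$ in $\Gamma$ is $G$-conjugate to a path $(X_r,X_{r+\varepsilon},\dots,X_{r+m\varepsilon})$.
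\end{lemma}
\begin{proof}
For $m\le1$ this follows from Proposition~\ref{pr:local}. Suppose that $1\le i<m$ and that $Y_0,\dots,Y_i$ are already in place, with $Y_i=X_q$. Then $Y_{i+1}\ne X_{q-\varepsilon}$, so an element of $U_{q-3\varepsilon}$ maps $Y_{i+1}$ to $X_{q+\varepsilon}$. This element fixes $X_{q-6\varepsilon},\dots,X_q$. Since $i\le6$, these include $Y_0,\dots,Y_i$.
\end{proof}

\begin{theorem}\label{th:rank2}
The graph $\Gamma$ is a generalized hexagon. The group $U_{r+3\varepsilon}$ acts faithfully, fixes all neighbors of $X_{r+\varepsilon},\dots,X_{r+5\varepsilon}$, and is transitive on the neighbors of $X_r$ other than $X_{r+\varepsilon}$. Consequently, the root group of any $6$-path $(Y_0,\dots,Y_6)$ is transitive on the neighbors of $Y_0$ other than $Y_1$.
\end{theorem}
\begin{proof}
The points and the lines form a bipartition. Each $U_r$ fixes a vertex of $\Sigma$, so $G$ preserves the connected component of $\Sigma$. Hence $\Gamma$ is connected, by Proposition~\ref{pr:local}(i). By Lemma~\ref{le:paths}, the ends of a $7$-path are also joined by a $5$-path, so the diameter is at most $6$.

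The same lemma excludes cycles of length $4$ and $6$. A cycle of length $8$ or $10$ would give points $Y,Z$ joined by a $6$-path and also by a $2$- or $4$-path. Moving the first path to $\Sigma$ shows that $[Y,[Y,Z]]\ne0$, by Lemma~\ref{le:div}(i). Moving the second shows that $[Y,[Y,Z]]=0$, by the table of degrees. So the girth is $12$, and the diameter is exactly $6$.

For any $q$, let $Q=R_{q-2}\oplus\dots\oplus R_{q+2}$ be the positive part of the $q$-th grading. It normalizes $X_{q-1}$ and $X_{q+1}$. It is invariant under $U_{q+3}$, because $R_{q+3}$ has degree $0$. By Proposition~\ref{pr:local}(ii), it therefore normalizes every neighbor of $X_q$. So $U_{q-2},\dots,U_{q+2}$ fix all neighbors of $X_q$. The remaining claims follow from Proposition~\ref{pr:local}(ii) and Lemma~\ref{le:paths}.
\end{proof}

\section{Moufang triangles}\label{se:tri}

For $a\in\A$ and $t\in\SS$, write $e_+(a,t)=\exp(a_++t_+)$, where $a_+\in\LL_1$ and $t_+\in\LL_2$.

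\begin{theorem}\label{th:triangle}
In case {\rm(T)}, let $\Omega$ be the graph on the non-minimal elements of $\G$ in which two distinct elements are adjacent if their intersection is non-zero. Then $\Omega$ is the Moufang triangle over $D$, and $\Gamma$ is its dual double. The groups $U_2,U_4,U_6$ are consecutive root groups, parametrized by
\[ x_1(a)=e_+((a,0),0),\qquad x_2(a)=e_+(0,(a,-a)),\qquad x_3(a)=e_+((0,a),0) \]
for $a\in D$.
\end{theorem}
\begin{proof}
The short root spaces are zero. By Proposition~\ref{pr:local}, every point lies on exactly two lines, and every line has $|D|+1$ points. So $\Gamma$ arises by subdividing the edges of $\Omega$. By Theorem~\ref{th:rank2}, $\Omega$ is thick and connected, with diameter $3$ and girth $6$. If $\Omega$ were not bipartite, some edge would have both ends at the same distance from a vertex $v$. The girth forces this distance to be $3$. That edge would then be a point at distance $7$ from $v$ in $\Gamma$, which is impossible.

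Thus $\Omega$ is a generalized triangle with dual double $\Gamma$. Its $3$-paths are the $6$-paths of $\Gamma$ that start at a line. An automorphism fixing a line and all its points fixes all neighbors of that line in $\Omega$. So $\Omega$ is Moufang by Theorem~\ref{th:rank2}, and the $U_r$ with $r$ even are the root groups of the cycle $(X_1,X_3,\dots,X_{11})$. By \eqref{eq:CH} and \eqref{eq:psi}, the only non-trivial commutator relation between $U_2,U_4,U_6$ is $[x_1(a),x_3(b)]=x_2(ab)$. This defines the triangle over $D$; see \cite[(16.1)]{TW}.
\end{proof}

\section{Moufang hexagons}\label{se:hex}

\begin{theorem}\label{th:hexagon}
In case {\rm(H)}, $\Gamma$ is the Moufang hexagon over $J$. The groups $U_1,\dots,U_6$ are consecutive root groups, parametrized by
\begin{align*}
x_1(a)&=\exp\bigl(L_{\mat0a00}\bigr), & x_2(t)&=e_+\bigl(\mat t000,0\bigr), & x_3(a)&=e_+\bigl(\mat00a0,0\bigr),\\
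x_4(t)&=e_+(0,-ts), & x_5(a)&=e_+\bigl(\mat0a00,0\bigr), & x_6(t)&=e_+\bigl(\mat000{-t},0\bigr)
\end{align*}
for $a\in J$ and $t\in k$.
\end{theorem}
\begin{proof}
For $c\in\A_{-1}$ we have $L_c=V_{c,1}=V_{c,p}\in R_1$, because $V_{c,\bar p}\in\LL_{0,-4}=0$. These operators exhaust $R_1$, since $\dim R_1=\dim R_5$ by Lemma~\ref{le:div}(ii). All root spaces are non-zero, so $\Gamma$ is thick by Proposition~\ref{pr:local}. By Theorem~\ref{th:rank2}, it is a Moufang hexagon with root groups $U_r$.

It remains to find the commutator relations. Write $(\alpha,y,x,\beta)$ for $\mat\alpha xy\beta_+$. For $c=\mat0a00$, the operator $L_c$ acts on $\LL_1$ by
\[ (\alpha,y,x,\beta)\mapsto\bigl(T(a,y),\ a\times x,\ \beta a,\ 0\bigr). \]
For $v\in\LL_1$, formula \eqref{eq:CH} gives
\[ [x_1(a),\exp(v)]=\exp\bigl(w+\tfrac12[w,v]\bigr),\qquad w=v-x_1(-a)v=L_cv-\tfrac12L_c^2v+\tfrac16L_c^3v . \]
Using \eqref{eq:psi}, we find the following values.
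\[ \begin{array}{c|c|c}
v&w&\frac12[w,v]\\[2pt] \hline
(0,b,0,0)&(T(a,b),0,0,0)&0\\
(0,0,b,0)&(-T(a^\sharp,b),a\times b,0,0)&-T(a,b^\sharp)s_+\\
(0,0,0,-t)&(-tN(a),ta^\sharp,-ta,0)&\frac12t^2N(a)s_+
\end{array} \]
By \eqref{eq:CH}, \eqref{eq:psi} and $T(a,a^\sharp)=3N(a)$, the non-trivial commutator relations are therefore
\begin{align*}
[x_1(a),x_3(b)]&=x_2(T(a,b)),\\
[x_1(a),x_5(b)]&=x_2(-T(a^\sharp,b))\,x_3(a\times b)\,x_4(T(a,b^\sharp)),\\
[x_1(a),x_6(t)]&=x_2(-tN(a))\,x_3(ta^\sharp)\,x_4(t^2N(a))\,x_5(-ta),\\
[x_2(t),x_6(u)]&=x_4(tu),\\
[x_3(a),x_5(b)]&=x_4(T(a,b)).
\end{align*}
These define the hexagon over $J$; see \cite[(16.8)]{TW}.
\end{proof}

\begin{remark}
The root groups listed in \cite{DMM20} for the triangle and the hexagon are the mirror images of those in Theorems~\ref{th:triangle} and~\ref{th:hexagon}.
\end{remark}

\begin{thebibliography}{DMW26}

\bibitem[All78]{All78} B.~N. Allison, \emph{A class of nonassociative algebras with involution containing the class of Jordan algebras}, Math. Ann. \textbf{237} (1978), 133--156.

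\bibitem[All79]{All79} B.~N. Allison, \emph{Models of isotropic simple Lie algebras}, Comm. Algebra \textbf{7} (1979), 1835--1875.

\bibitem[AH81]{AH81} B.~N. Allison and W. Hein, \emph{Isotopes of some nonassociative algebras with involution}, J. Algebra \textbf{69} (1981), 120--142.

\bibitem[Ben77]{Ben77} G. Benkart, \emph{On inner ideals and ad-nilpotent elements of Lie algebras}, Trans. Amer. Math. Soc. \textbf{232} (1977), 61--81.

\bibitem[BN04]{BN04} W. Bertram and K.-H. Neeb, \emph{Projective completions of Jordan pairs. Part I: The generalized projective geometry of a Lie algebra}, J. Algebra \textbf{277} (2004); arXiv:math/0306272.

\bibitem[BDS19]{BDMS} L. Boelaert, T. De Medts and A. Stavrova, \emph{Moufang sets and structurable division algebras}, Mem. Amer. Math. Soc. \textbf{259} (2019), no.~1245.

\bibitem[Che10]{Che} J. Chenal, \emph{Generalized flag geometries associated with $(2k+1)$-graded Lie algebras}, arXiv:1007.4076.

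\bibitem[Coh20]{Coh} A.~M. Cohen, \emph{Inner ideals in Lie algebras and spherical buildings}, arXiv:2010.15897.

\bibitem[CI06]{CI06} A.~M. Cohen and G. Ivanyos, \emph{Root filtration spaces from Lie algebras and abstract root groups}, J. Algebra \textbf{300} (2006), 433--454.

\bibitem[CI07]{CI07} A.~M. Cohen and G. Ivanyos, \emph{Root shadow spaces}, European J. Combin. \textbf{28} (2007), 1419--1441.

\bibitem[CM21]{CM21} H. Cuypers and J. Meulewaeter, \emph{Extremal elements in Lie algebras, buildings and structurable algebras}, J. Algebra \textbf{580} (2021), 1--42.

\bibitem[DMM20]{DMM20} T. De Medts and J. Meulewaeter, \emph{Inner ideals and structurable algebras: Moufang sets, triangles and hexagons}, arXiv:2008.02700.

\bibitem[DMM24]{DMM25} T. De Medts and J. Meulewaeter, \emph{$5\times5$-graded Lie algebras, cubic norm structures and quadrangular algebras}, arXiv:2407.10672.

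\bibitem[DMS26]{DMS26} T. De Medts and M. Smet, \emph{Lie algebras graded by the root system $AG_2$}, arXiv:2611.12536.

\bibitem[DMW06]{DMW06} T. De Medts and R.~M. Weiss, \emph{Moufang sets and Jordan division algebras}, Math. Ann. \textbf{335} (2006), 415--433.

\bibitem[DMW26]{DMW26} T. De Medts and T. Wiedemann, \emph{From cubic norm pairs to $G_2$- and $F_4$-graded groups and Lie algebras}, arXiv:2602.06147.

\bibitem[Fau73]{Fau73} J.~R. Faulkner, \emph{On the geometry of inner ideals}, J. Algebra \textbf{26} (1973), 1--9.

\bibitem[Fau77]{Fau77} J.~R. Faulkner, \emph{Groups with Steinberg relations and coordinatization of polygonal geometries}, Mem. Amer. Math. Soc. \textbf{10} (1977), no.~185.

\bibitem[FGGN07]{FGGN} A. Fern\'andez L\'opez, E. Garc\'ia, M. G\'omez Lozano and E. Neher, \emph{A construction of gradings of Lie algebras}, Int. Math. Res. Not. (2007).

\bibitem[Gar01]{Gar01} R.~S. Garibaldi, \emph{Structurable algebras and groups of type $E_6$ and $E_7$}, J. Algebra \textbf{236} (2001), 651--691.

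\bibitem[KMRT98]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Sta17]{Sta} A. Stavrova, \emph{5-Graded simple Lie algebras, structurable algebras, and Kantor pairs}, arXiv:1712.05288.

\bibitem[TW02]{TW} J. Tits and R.~M. Weiss, \emph{Moufang polygons}, Springer, 2002.

\bibitem[Zel80]{Zel80} E.~I. Zel'manov, \emph{Absolute zero-divisors in Jordan pairs and Lie algebras}, Mat. Sb. \textbf{112} (1980).

\end{thebibliography}

\end{document}
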